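\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\def\EE{\mathbb E}\def\PP{\mathbb P}\def\RR{\mathbb R}\def\ZZ{\mathbb Z}
\def\One{\mathbf 1}
\def\I{\mathcal I}\def\L{\mathcal L}\def\Q{\mathcal Q}\def\Z{\mathcal Z}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{\textbf{A Short Proof of the Gaussian Approximation for $\ell^2$ MOSUM Statistics in High-Dimensional Time Series}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Gaussian approximation of Li, Chen, Wang and Wu for the maximum of $\ell^2$-aggregated moving sum (MOSUM) statistics. Beyond elementary estimates, it uses only Gaussian integration by parts and Rosenthal's inequality. The original statement needs a correction: two examples show that it fails for very short windows and for very slowly decaying temporal dependence. Our bound holds under the original assumptions, for all window lengths and dimensions. It yields the original rate when the dependence exponent exceeds $1/3$ and the window length is at least $n^{\kappa}$ with $\kappa>4/\{q(q-2)\}$, where $q$ is the number of moments. Neither threshold can be lowered. The same proof covers the Two-Way MOSUM.
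\end{abstract}

\section{Introduction}

Structural breaks are sought in large panels across many fields: in finance, among stock returns after a market shock; in neuroscience, among signals from different brain regions; in epidemiology, among regional case counts. A break in such data often moves many series by a small amount, and the errors are dependent over time. Testing for it requires the null distribution of a statistic that pools the series and scans over time. This paper provides a simple derivation of that distribution.

The available tests differ in how they pool the series. \citet{J15} and \citet{CWW22} use the $\ell^\infty$-norm, which suits sparse breaks, while \citet{HH12} use sums of squares, which suit dense ones. \citet{LCWW}, henceforth LCWW, combine the $\ell^2$-norm with moving sums (MOSUM). Their first main result, Theorem 1, approximates the null distribution of the resulting statistic by that of an explicit Gaussian maximum. More recently, \citet{W26} treats strong cross-sectional dependence with a Gaussian quadratic approximation, and \citet{LZHC26} calibrate a multiscale scan by the same scan of Gaussian noise, under a dependence exponent $\beta>1$.

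The proof in LCWW, the only one of their theorem that we know, has three substantial ingredients. The first is the high-dimensional central limit theorem of \citet{CCK17}, which rests on an induction and on the inequality of \citet{N03}. The second is a comparison theorem for Gaussian maxima. The third is a case-by-case evaluation of the covariances of squared moving sums.

Our proof needs none of these. We smooth the event of interest by a logistic function. Its derivatives are controlled by a single family of weights, whose mean is bounded by one integration by parts. One interpolation then gives the Gaussian approximation, with no induction. We reach the explicit limit by building both Gaussian vectors from the same normal variables, so the covariances of the data are never evaluated.

Theorem 1 of LCWW is false as stated (cf.\ Proposition \ref{prop}), so we prove a corrected version under the same assumptions (cf.\ Theorem \ref{thm1}). It implies the original conclusions above two thresholds, each of which is best possible (cf.\ Corollary \ref{cor}). The argument also gives the corresponding result for the Two-Way MOSUM, Theorem 3 of LCWW (cf.\ Theorem \ref{thm2}). We do not treat their Theorem 4 on cross-sectionally dependent errors. Statements and numbering refer to the arXiv version of LCWW.

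Several of our devices have precedents. Softmax smoothing along a Gaussian interpolation goes back to \citet{C05}. The leave-one-out expansion and the stability of the derivatives under small shifts follow \citet{CCK13}. Lemma \ref{lem1}(iii) is a smoothed form of Nazarov's inequality, and its proof is close to the integration by parts in \citet{CK26}. The Gaussian part of an interpolation is exploited by \citet{L22} and \citet{AL26}. We claim no new rate in Lemma \ref{lem2}: \citet{KMB21} have bounds of a similar form, and \citet{CCKK22,CCKK26} have sharper ones. The truncation in Lemma \ref{lem3} is in the manner of \citet{N79}, and the heavy-tail obstruction in Example \ref{ex1} is of the kind studied by \citet{KP23}.

\textit{Roadmap.} Section \ref{sec2} defines the statistic and states the results, and Section \ref{sec3} extends them to the Two-Way MOSUM. Appendix \ref{appA} contains the two counterexamples and Appendix \ref{appB} the proofs. The proof of Theorem \ref{thm1} occupies Appendices \ref{B1} and \ref{B2}.

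\textit{Notation.} For vectors and sequences, $|\cdot|_2$ and $|\cdot|_\infty$ are the usual norms and $\langle\cdot,\cdot\rangle$ is the inner product. A scalar added to a vector is added to every coordinate. We write $\|X\|_s=(\EE|X|^s)^{1/s}$ and $\EE[X;E]=\EE(X\One_E)$. The constant in $\lesssim$ may depend on the fixed parameters $q,\mu_q,\beta,C_0,\kappa,c$ introduced below, but not on $n,p,b$ or $S$.

\section{Testing High-Dimensional Change Points}\label{sec2}

\subsection{$\ell^2$-Based Test Statistics}

Under the null hypothesis of no break, we observe $Y_t=\mu_0+\epsilon_t\in\RR^p$, $1\le t\le n$. The component series are independent linear processes,
\[
\epsilon_{t,j}=\sum_{k\ge0}A_{k,j}\eta_{t-k,j},\qquad \sigma_j=\Big|\sum_{k\ge0}A_{k,j}\Big|>0 .
\]
This is the model of LCWW with diagonal coefficient matrices, which is their Assumption 3. Their other two assumptions are as follows.

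\begin{assumption}[Finite moment]\label{A1}
The $\eta_{t,j}$ are i.i.d.\ with mean $0$, variance $1$ and $\mu_q=\|\eta_{1,1}\|_q<\infty$ for some $q\ge8$.
\end{assumption}

\begin{assumption}[Temporal dependence]\label{A2}
For some $C_0,\beta>0$ and all $j$ and $l\ge0$, we have $\sum_{k\ge l}|A_{k,j}|/\sigma_j\le C_0(1\vee l)^{-\beta}$.
\end{assumption}

Let the window length $m=bn$ be an integer with $1\le m<n/2$, and put $\I=\{m+1,\dots,n-m\}$. The test statistic is
\[
\Q_n=\max_{i\in\I}\sum_{j=1}^p\big(V_{i,j}^2-\Var V_{i,j}\big),\qquad
V_{i,j}=\frac1{m\sigma_j}\Big(\sum_{t=i-m}^{i-1}Y_{t,j}-\sum_{t=i}^{i+m-1}Y_{t,j}\Big).
\]
Let $(\Z_i)_{i\in\I}$ be centered Gaussian with $\Cov(\Z_i,\Z_{i'})=pm^{-2}g(|i-i'|/m)$. Here $g(\zeta)$ equals $18\zeta^2-24\zeta+8$ on $[0,1)$, equals $2\zeta^2-8\zeta+8$ on $[1,2)$, and vanishes for $\zeta\ge2$. We wish to bound
\[
D_n=\sup_{u\in\RR}\Big|\PP(\Q_n\le u)-\PP\big(\max_{i\in\I}\Z_i\le u\big)\Big| .
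\]

\subsection{Normalized Form of the Statistics}

For $i\in\ZZ$, define the unit vector $h_i\in\ell^2(\ZZ)$ by $h_i(t)=(2m)^{-1/2}(\One_{i-m\le t<i}-\One_{i\le t<i+m})$. Counting overlaps gives
\begin{equation}\label{overlap}
\langle h_i,h_{i+k}\rangle=
\begin{cases}1-3k/(2m),&0\le k\le m,\\ k/(2m)-1,&m\le k\le 2m,\\ 0,&k\ge2m,\end{cases}
\qquad\text{so that}\quad g(k/m)=8\langle h_i,h_{i+k}\rangle^2 .
\end{equation}
Put $\alpha_{k,j}=A_{k,j}/\sum_lA_{l,j}$, so that $\sum_k\alpha_{k,j}=1$ and $\sum_k|\alpha_{k,j}|\le C_0$. Define
\[
a_{i,j}=\sum_{k\ge0}\alpha_{k,j}h_{i-k},\qquad W_{i,j}=\sum_{t\in\ZZ}a_{i,j}(t)\eta_{t,j},\qquad x_{i,j}=W_{i,j}^2-\EE W_{i,j}^2,\qquad T_i=\frac1{\sqrt p}\sum_{j=1}^px_{i,j}.
\]
Then $V_{i,j}^2=(2/m)W_{i,j}^2$, and hence $\Q_n=(2\sqrt p/m)\max_iT_i$. Dividing both maxima by $2\sqrt p/m$, we obtain
\begin{equation}\label{normal}
D_n=\sup_{u\in\RR}\Big|\PP\big(\max_{i\in\I}T_i\le u\big)-\PP\big(\max_{i\in\I}Z_i\le u\big)\Big|,
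\end{equation}
where $Z$ is any centered Gaussian vector with $\Cov(Z_i,Z_{i'})=2\langle h_i,h_{i'}\rangle^2$.

\subsection{Gaussian Approximation}

Let $\rho_m=m^{-1/2}\sum_{l=1}^ml^{-1/2-\beta}$. This is of order $m^{-1/2}$ if $\beta>1/2$, of order $m^{-1/2}\log(em)$ if $\beta=1/2$, and of order $m^{-\beta}$ if $\beta<1/2$.

\begin{theorem}[Gaussian approximation]\label{thm1}
Under Assumptions \ref{A1} and \ref{A2} and the null hypothesis, $D_n\lesssim R_0+R_1+R_2$, where
\[
R_0=\rho_m\log n,\qquad R_1=\Big(\frac{\log^9n}{p}\Big)^{1/6},\qquad R_2=\frac{(np)^{2/q}\log^{3/2}n}{m\sqrt p}.
\]
\end{theorem}

The term $R_0$ comes from temporal dependence and $R_1$ from averaging over the series. The term $R_2$ reflects the contribution of the largest of $np$ innovations to $T_i$.

Theorem 1 of LCWW makes two assertions under the same assumptions. With
\[
\Delta_0=m^{-1/3}\log^{2/3}n,\qquad \Delta_1=\Big(\frac{n^{4/q}\log^7(pn)}{p}\Big)^{1/6},\qquad \Delta_2=\Big(\frac{n^{4/q}\log^3(pn)}{p^{1-2/q}}\Big)^{1/3},
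\]
they read
\begin{gather}
D_n\lesssim\Delta_0+\Delta_1+\Delta_2,\label{rate}\\
D_n\to0\quad\text{if }\log n=o(m^{1/2})\text{ and }n^4p^{2-q}\log^{3q}(pn)\to0.\label{conv}
\end{gather}
Put $\kappa_q=4/\{q(q-2)\}$, which is at most $1/12$.

\begin{corollary}[The original rate]\label{cor}
Suppose that the conditions of Theorem \ref{thm1} hold.
\begin{itemize}
\item[(i)] Let $m\ge n^\kappa$ for a fixed $\kappa>\kappa_q$. Then \eqref{conv} holds for every $\beta>0$, and \eqref{rate} holds for every $\beta>1/3$.
\item[(ii)] Let $\beta>1/2$ and let $m$ be arbitrary. Then \eqref{rate} and \eqref{conv} hold if $p\ge n^{4/(q-4)}$. For every $p$, \eqref{rate} holds with $\Delta_2$ replaced by $\Delta_2^*=\{n^{4/q}\log^3(pn)/p^{1-4/q}\}^{1/3}$.
\end{itemize}
\end{corollary}

Part (i) includes $m=\sqrt n$, the initial window length that LCWW recommend, and all longer windows.

\begin{proposition}[Sharpness of the thresholds]\label{prop}
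Let $q\ge8$.
\begin{itemize}
\item[(i)] For every $0<\kappa<\kappa_q$, both \eqref{rate} and \eqref{conv} fail for some i.i.d.\ errors satisfying Assumption \ref{A1}, with $m=\lfloor n^\kappa\rfloor$.
\item[(ii)] For every $0<\beta<1/3$, \eqref{rate} fails for some Gaussian errors satisfying Assumption \ref{A2}, with $m=\lfloor n/\log n\rfloor$.
\end{itemize}
\end{proposition}

\begin{remark}[Source of the discrepancy]
The summands $x_{i,j}$ are quadratic in the errors, so only $q/2$ moments are available. With that many moments, Proposition 2.1 of \citet{CCK17} gives $\Delta_2^*$ rather than $\Delta_2$. In addition, the remainder $O(1/m)$ in the covariance lemma of LCWW is too small when $\beta<1$. Corollary \ref{cor}(ii) therefore contains the bound that the original argument supports. We do not decide the boundary cases $\beta=1/3$ and $\kappa=\kappa_q$, nor classify all parameter values below the thresholds.
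\end{remark}

\section{Testing via a Two-Way MOSUM}\label{sec3}

Let $\L_1,\dots,\L_S\subset\{1,\dots,p\}$ be nonempty, possibly overlapping neighborhoods, and put $\ell=\min_s|\L_s|$. The Two-Way MOSUM statistic is
\[
\Q_n^\diamond=\max_{1\le s\le S}\max_{i\in\I}\frac1{\sqrt{|\L_s|}}\sum_{j\in\L_s}\big(V_{i,j}^2-\Var V_{i,j}\big).
\]
Its Gaussian counterpart $\Z^\diamond$ is centered, with
\[
\Cov(\Z^\diamond_{i,s},\Z^\diamond_{i',s'})=\frac{|\L_s\cap\L_{s'}|}{\sqrt{|\L_s||\L_{s'}|}}\,m^{-2}g(|i-i'|/m).
\]
Let $D_n^\diamond$ be the Kolmogorov distance between $\Q_n^\diamond$ and $\max_{i,s}\Z^\diamond_{i,s}$.

\begin{theorem}[Gaussian approximation for the Two-Way MOSUM]\label{thm2}
Suppose that the conditions of Theorem \ref{thm1} hold and that $\max_s|\L_s|\le c\ell$. Then $D_n^\diamond$ satisfies the bound of Theorem \ref{thm1} with $(n,p)$ replaced by $(nS,\ell)$. In particular, the bound in Theorem 3 of LCWW,
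\[
D_n^\diamond\lesssim\frac{\log^{2/3}(nS)}{m^{1/3}}+\Big(\frac{(nS)^{4/q}\log^7(pn)}{\ell}\Big)^{1/6}+\Big(\frac{(nS)^{4/q}p^{2/q}\log^3(pn)}{\ell}\Big)^{1/3},
\]
holds if $\beta>1/3$ and $m\ge(nS)^\kappa$ for a fixed $\kappa>\kappa_q$. It also holds if $\beta>1/2$ and $\ell\ge(nS)^{4/(q-4)}$.
\end{theorem}

\appendix

\section{Two Concrete Examples}\label{appA}

The following examples prove the two parts of Proposition \ref{prop}. They are not used in the proofs of the theorems.

\begin{example}[Heavy tails and short windows]\label{ex1}
Fix $0<\kappa<\kappa_q$. The expression $2(1+\nu)/q-\nu/2$ equals $\kappa_q$ at $\nu=4/(q-2)$. We can therefore choose $\nu>4/(q-2)$ and $r>q$ such that
\begin{equation}\label{exp}
2(1+\nu)/r-\nu/2>\kappa .
\end{equation}
For instance, $q=8$, $r=9$, $\nu=0.7$ and $\kappa=0.02$ will do. Let $p=\lfloor n^\nu\rfloor$ and $m=\lfloor n^\kappa\rfloor$, and let $\epsilon_{t,j}=\eta_{t,j}$ be standardized Student $t_r$ variables. The assumptions and the conditions in \eqref{conv} hold, and $\Delta_0+\Delta_1+\Delta_2\to0$. We show that $D_n\to1$.

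Fix $i$ and put $y=\sqrt p\log n$. The $W_{i,j}$ are i.i.d.\ over $j$, with $\EE W_{i,j}^2=1$ and $\EE W_{i,j}^4=O(1)$. By the inequalities of Markov and Chebyshev, the event
\[
F_j=\Big\{\max_{k\ne j}W_{i,k}^2\le y,\ \ \sum_{k\ne j}(W_{i,k}^2-1)\ge1-y/2\Big\}
\]
has probability at least $1/2$ for large $n$. The events $F_j\cap\{W_{i,j}^2>y\}$ are disjoint, and each implies $T_i>\frac12\log n$. L\'evy's inequality states that $\PP(\max_t|\xi_t|>x)\le2\PP(|\sum_t\xi_t|>x)$ for independent symmetric $\xi_t$ \citep[Chapter 2]{LT91}. Hence, for some $c_1>0$ and all large $n$,
\[
\PP\big(T_i>\tfrac12\log n\big)\ge\frac p2\,\PP(W_{i,1}^2>y)\ge\frac p4\,\PP\Big(\max_{1\le t\le2m}\eta_{t,1}^2>2my\Big)\ge c_1pm(my)^{-r/2}.
\]
There are of order $n/m$ indices $i$ with disjoint windows, and their $T_i$ are independent. By \eqref{exp}, $np(my)^{-r/2}\to\infty$, so $\PP(\max_iT_i\le\frac12\log n)\to0$. A union bound gives $\PP(\max_iZ_i\le\frac12\log n)\to1$. Thus $D_n\to1$ by \eqref{normal}.
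\end{example}

\begin{example}[Slowly decaying dependence]\label{ex2}
Fix $0<\beta<1/3$, and let $m=\lfloor n/\log n\rfloor$ and $\delta=n^{-\beta}$. Take standard normal innovations and
\[
\epsilon_{t,j}=(1-\delta)\eta_{t,j}+\delta\eta_{t-n,j}.
\]
Then $\sigma_j=1$ and Assumption \ref{A2} holds with $C_0=1$. The errors with $1\le t\le n$ are i.i.d.\ $N(0,v)$, where $v=1-2\delta(1-\delta)$, so $\Cov(T)=v^2\Cov(Z)$. Put $M=\max_iZ_i$, which has no atoms. For fixed $n$ and $p\to\infty$, we have $\Delta_1+\Delta_2\to0$, and the classical central limit theorem gives
\[
\liminf_{p\to\infty}D_n\ge\sup_{u>0}\PP(u<M\le u/v).
\]
For large $n$, the probability $\PP(1<M\le\log n)$ is bounded away from zero, and $O(\delta^{-1}\log\log n)$ intervals of the form $(u,u/v]$ cover $(1,\log n]$. So if $p=p_n$ grows fast enough, then $D_n\ge c_2n^{-\beta}/\log\log n$ for some $c_2>0$, whereas $\Delta_0+\Delta_1+\Delta_2=O(n^{-1/3}\log n)$. This contradicts \eqref{rate}.

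To obtain one fixed array of coefficients, give the $n$-th filter only to the series with $p_{n-1}<j\le p_n$. The earlier series do not affect the limit as $p_n\to\infty$.
\end{example}

\section{Technical Proofs}\label{appB}

We use two standard facts. The first is Gaussian integration by parts: if $G\sim N(0,\Sigma)$, with $\Sigma$ possibly singular, and $F$ is smooth with bounded gradient, then $\EE[G_iF(G)]=\sum_k\Sigma_{ik}\EE\,\partial_kF(G)$. The second is the inequality of \citet{R70}: for independent centered $\xi_t$ and $s\ge2$,
\[
\EE\Big|\sum_t\xi_t\Big|^s\le C_s\Big\{\Big(\sum_t\EE\xi_t^2\Big)^{s/2}+\sum_t\EE|\xi_t|^s\Big\}.
\]

\subsection{Some Useful Lemmas}\label{B1}

For $\lambda>0$ and $y\in\RR^d$, define
\[
f(y)=\frac1{1+\sum_{i=1}^de^{y_i/\lambda}},\qquad \pi_i(y)=e^{y_i/\lambda}f(y),\qquad w_i=f\pi_i,\qquad w=\sum_{i=1}^dw_i .
\]
Note that $f+\sum_i\pi_i=1$, $\ \partial_if=-w_i/\lambda$ and $\partial_k\pi_i=\pi_i(\One_{i=k}-\pi_k)/\lambda$.

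\begin{lemma}[Logistic smoothing]\label{lem1}
For all $x,y,z\in\RR^d$, the following hold.
\begin{itemize}
\item[(i)] $w_i(y+x)\le e^{3|x|_\infty/\lambda}w_i(y)$.
\item[(ii)] $|\nabla^2f(y)[x,x]|\le\lambda^{-2}w(y)|x|_\infty^2$ and $|\nabla^3f(y)[x,x,z]|\le13\lambda^{-3}\sum_iw_i(y)(|x_i|^3+|z_i|^3)$.
\item[(iii)] If $G\sim N(0,\Sigma)$, then $(\min_i\Sigma_{ii})\,\EE w(y+G)\le\lambda\,\EE|G|_\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from $w_i=e^{y_i/\lambda}f^2$. For (ii), write $\overline x=\sum_i\pi_ix_i$, with products of vectors taken coordinatewise. Differentiation gives
\[
\lambda^2\nabla^2f[x,x]=f\big\{2(\overline x)^2-\overline{x^2}\big\},\qquad
\lambda^3\nabla^3f[x,x,z]=f\big\{2\,\overline{x^2}\cdot\overline z+4\,\overline x\cdot\overline{xz}-6(\overline x)^2\,\overline z-\overline{x^2z}\big\}.
\]
Since $\sum_i\pi_i\le1$, we have $(\overline x)^2\le\overline{x^2}$. By H\"older's inequality, each of the four cubic expressions is at most $\overline{|x|^3}+\overline{|z|^3}$ in absolute value. This proves (ii).

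For (iii), evaluate $\pi_i$ at $y+G$, integrate by parts, and use $2\Sigma_{ik}\le\Sigma_{ii}+\Sigma_{kk}$:
\[
\lambda\,\EE|G|_\infty\ge\lambda\,\EE\sum_iG_i\pi_i=\EE\Big[\sum_i\Sigma_{ii}\pi_i-\sum_{i,k}\Sigma_{ik}\pi_i\pi_k\Big]\ge\EE\sum_i\Sigma_{ii}\pi_i\Big(1-\sum_k\pi_k\Big)=\EE\sum_i\Sigma_{ii}w_i.\qedhere
\]
\end{proof}

\begin{lemma}[Comparison of maxima]\label{lem2}
Let $X_j=(X_{i,j})_{i\le d}$, $1\le j\le p$, be independent centered vectors with finite third moments, and let $T=\sum_jX_j$. Let $(G,Z)$ be centered and jointly Gaussian, with $\Cov(G)=\Cov(T)$, and with $\Var Z_i=2$ and $\|G_i-Z_i\|_2\le\rho$ for all $i$. Put
\[
\lambda=\Big(\max_i\sum_j\EE|X_{i,j}|^3\Big)^{1/3}+2\Big\|\max_{i,j}|X_{i,j}|\Big\|_2 .
\]
Then, for every $N\ge d\vee3$ and with an absolute constant,
\[
\sup_{u\in\RR}\Big|\PP\big(\max_iT_i\le u\big)-\PP\big(\max_iZ_i\le u\big)\Big|\lesssim\lambda\log^{3/2}N+\rho\log N+1/N .
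\]
\end{lemma}

\begin{proof}
Write $L=\log N$ and take $(G,Z)$ independent of the $X_j$. We may assume $\rho\le0.4$. Then $1\le\|G_i\|_2\le2$, so $\lambda>0$ and $\EE|G|_\infty\lesssim\sqrt L$. By Lemma \ref{lem1}(iii),
\begin{equation}\label{anti}
\EE w\big(y+\sqrt{1-\theta}\,G\big)\lesssim K_\theta:=\lambda\sqrt{L/(1-\theta)}\qquad\text{for all }y\in\RR^d,\ 0\le\theta<1 .
\end{equation}
Let $\xi_j=|X_j|_\infty$. Markov's inequality gives $\PP(\max_j\xi_j\le\lambda)\ge3/4$. Splitting according to the first $j$ with $\xi_j>\lambda$, we get
\begin{equation}\label{lind}
\tfrac34\sum_j\EE[\xi_j^2;\xi_j>\lambda]\le\sum_j\EE\Big[\xi_j^2;\ \xi_j>\lambda\ge\max_{k<j}\xi_k\Big]\le\EE\max_j\xi_j^2\le\lambda^2 .
\end{equation}

\emph{Step 1: interpolation.} Fix $u$ and put $U=\sqrt\theta\,T+\sqrt{1-\theta}\,G-u$ and $U_j=U-\sqrt\theta X_j$. Let $X_j'$ be a copy of $X_j$ and let $\omega$ be uniform on $[0,1]$, both independent of everything else. Since $X_j$ is centered and independent of $U_j$,
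\[
\theta^{-1/2}\EE\langle\nabla f(U),X_j\rangle=\EE\nabla^2f(U_j+\omega\sqrt\theta X_j)[X_j,X_j].
\]
Integrating by parts and then exchanging $X_j$ with $X_j'$ gives
\[
(1-\theta)^{-1/2}\EE\langle\nabla f(U),G\rangle=\sum_j\EE\nabla^2f(U)[X_j',X_j']=\sum_j\EE\nabla^2f(U_j+\sqrt\theta X_j')[X_j,X_j].
\]
Therefore, for $0<\theta<1$,
\[
2\frac{d}{d\theta}\EE f(U)=\sum_j\EE r_j,\qquad r_j=\big\{\nabla^2f(U_j+\omega\sqrt\theta X_j)-\nabla^2f(U_j+\sqrt\theta X_j')\big\}[X_j,X_j].
\]

Let $E_j=\{\xi_j\le\lambda,\ |X_j'|_\infty\le\lambda\}$. On $E_j$, the segment joining the two arguments of $\nabla^2f$ stays within distance $\lambda$ of $U_j$ in the maximum norm. The mean value theorem, Lemma \ref{lem1}(i)--(ii) and independence yield
\[
\EE[|r_j|;E_j]\lesssim\lambda^{-3}\sum_i\EE w_i(U_j)\,\EE|X_{i,j}|^3 .
\]
Moreover, $\frac34\EE w_i(U_j)\le\EE[w_i(U_j);\xi_j\le\lambda]\le e^3\EE w_i(U)$. Summing over $j$, and using the definition of $\lambda$ and \eqref{anti}, we find $\sum_j\EE[|r_j|;E_j]\lesssim\EE w(U)\lesssim K_\theta$.

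Off $E_j$, bound the two Hessians separately by Lemma \ref{lem1}(ii) and integrate over $G$ first. By \eqref{anti} and \eqref{lind},
\[
\sum_j\EE[|r_j|;E_j^c]\lesssim K_\theta\lambda^{-2}\sum_j\EE[\xi_j^2;E_j^c]\le2K_\theta\lambda^{-2}\sum_j\EE[\xi_j^2;\xi_j>\lambda]\lesssim K_\theta .
\]
Since $\int_0^1K_\theta\,d\theta=2\lambda\sqrt L$, we conclude that
\begin{equation}\label{smooth}
\sup_u|\EE f(T-u)-H(u)|\lesssim\lambda\sqrt L,\qquad\text{where }H(u)=\EE f(G-u).
\end{equation}

\emph{Step 2: removing the smoothing.} By \eqref{anti}, $0\le H'(u)=\lambda^{-1}\EE w(G-u)\lesssim\sqrt L$. With $\tau=2\lambda L$, the definition of $f$ gives
\[
f(y-u+\tau)-1/N\le\One\big\{\max_iy_i\le u\big\}\le f(y-u-\tau)+1/N .
\]
Take $y=T$, using \eqref{smooth}, and then $y=G$. It follows that both $\PP(\max_iT_i\le u)$ and $\PP(\max_iG_i\le u)$ equal $H(u)+O(\lambda L^{3/2}+1/N)$. Finally, a union bound gives $\PP(|G-Z|_\infty>2\rho\sqrt L)\le2/N$. By the bound on $H'$, we get $\PP(\max_iZ_i\le u)=H(u)+O(\lambda L^{3/2}+\rho L+1/N)$.
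\end{proof}

\begin{lemma}[Moving sums]\label{lem3}
Under Assumptions \ref{A1} and \ref{A2}, we have $|a_{i,j}-h_i|_2\lesssim\rho_m$ and $\|W_{i,j}\|_6\lesssim1$. For every nonempty $J\subset\{1,\dots,p\}$,
\[
\Big\|\max_{i\in\I,\,j\in J}|W_{i,j}|\Big\|_q\lesssim\log(n|J|)+(n|J|)^{1/q}m^{-1/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{overlap}, $|h_{i-k}-h_i|_2^2\le3(k\wedge m)/m$. Since $\sum_k\alpha_{k,j}=1$ and $\sqrt k\le\sum_{l=1}^kl^{-1/2}$,
\[
|a_{i,j}-h_i|_2\le\sqrt{3/m}\sum_k|\alpha_{k,j}|\sqrt{k\wedge m}\le\sqrt{3/m}\sum_{l=1}^ml^{-1/2}\sum_{k\ge l}|\alpha_{k,j}|\lesssim\rho_m .
\]
The definition of $a_{i,j}$ also gives
\begin{equation}\label{abound}
|a_{i,j}|_2\le C_0,\qquad|a_{i,j}|_\infty\le C_0m^{-1/2},\qquad\sum_ta_{i,j}(t)=0,
\end{equation}
so $\|W_{i,j}\|_6\lesssim1$ by Rosenthal's inequality.

For the maximum, split each innovation as $\eta=\eta'+\eta''$ with $\eta'=\eta\One_{|\eta|\le\sqrt m}$, and write $W=W'+W''$ accordingly. By \eqref{abound}, $W_{i,j}'=\sum_ta_{i,j}(t)(\eta'_{t,j}-\EE\eta'_{t,j})$. The terms are independent, centered and bounded by $2C_0$, and their variances sum to at most $C_0^2$. Hence $\EE e^{\pm W'_{i,j}}\lesssim1$, and a union bound gives $\|\max_{i,j}|W'_{i,j}|\|_q\lesssim\log(n|J|)$.

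Next, cover $\{1,\dots,n\}$ by at most $n/m$ consecutive blocks of length $2m$. For $i\in\I$, the support of $h_i$ meets at most two of them. The sum $B$ of $|\eta''_{t,j}|$ over one block has $\EE B\le2\EE|\eta|^3$ and $\Var B\le2\EE\eta^4$, so $\EE B^q\lesssim m$ by Rosenthal's inequality. Minkowski's inequality in $k$ and stationarity now give
\[
\EE\max_{i\in\I}|W''_{i,j}|^q\le C_0^q\,\EE\max_{i\in\I}\Big|\sum_th_i(t)\eta''_{t,j}\Big|^q\lesssim m^{-q/2}\,\frac nm\,\EE B^q\lesssim nm^{-q/2}.
\]
Summing over $j\in J$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{B2}

We apply Lemma \ref{lem2} to $X_{i,j}=x_{i,j}/\sqrt p$ with $N=n$. This requires a coupling of $G$ with $Z$ and a bound on $\lambda$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Writing $a=a_{i,j}$, we have the $L^2$ expansion
\[
x_{i,j}=2\sum_{s<t}a(s)a(t)\,\eta_{s,j}\eta_{t,j}+\sum_ta(t)^2(\eta_{t,j}^2-1).
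\]
The variables $\eta_{s,j}\eta_{t,j}$, $s<t$, and $\eta_{t,j}^2-1$ are centered and mutually uncorrelated, with variances $1$ and $\varsigma^2=\EE\eta^4-1$ respectively. Replacing them by independent normal variables with the same variances therefore preserves all covariances. Accordingly, let $\gamma_{s,t,j}$, $s\le t$, be i.i.d.\ $N(0,1)$, and define
\[
\Gamma_j(a)=2\sum_{s<t}a(s)a(t)\gamma_{s,t,j}+\sqrt2\sum_ta(t)^2\gamma_{t,t,j},\qquad
G_{i,j}=\Gamma_j(a_{i,j})+(\varsigma-\sqrt2)\sum_ta_{i,j}(t)^2\gamma_{t,t,j}.
\]
Then $G_i=p^{-1/2}\sum_jG_{i,j}$ satisfies $\Cov(G)=\Cov(T)$. Since $\Cov\{\Gamma_j(a),\Gamma_j(a')\}=2\langle a,a'\rangle^2$, the vector $Z_i=p^{-1/2}\sum_j\Gamma_j(h_i)$ has the covariance required in \eqref{normal}. By Lemma \ref{lem3}, \eqref{abound} and $\rho_m\ge m^{-1/2}$,
\begin{equation}\label{couple}
\|G_{i,j}-\Gamma_j(h_i)\|_2\lesssim|a\otimes a-h_i\otimes h_i|_2+|a|_\infty|a|_2\le(|a|_2+1)|a-h_i|_2+|a|_\infty|a|_2\lesssim\rho_m .
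\end{equation}
These differences are centered and independent over $j$, so $\|G_i-Z_i\|_2\lesssim\rho_m$.

By Lemma \ref{lem3}, $\EE|x_{i,j}|^3\lesssim1$ and $\|\max_{i,j}|x_{i,j}|\|_2\le2\|\max_{i,j}|W_{i,j}|\|_q^2\lesssim\log^2(np)+(np)^{2/q}/m$. We may assume $R_1\le1$, and then $\log^2(np)\lesssim p^{1/3}$. Consequently,
\[
\lambda\lesssim p^{-1/6}+\frac{(np)^{2/q}}{m\sqrt p}.
\]
Since $1/n\le\rho_m$, Lemma \ref{lem2} and \eqref{normal} give $D_n\lesssim R_0+R_1+R_2$.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}\label{B3}

\begin{proof}
In all cases, $R_1\lesssim(n^{4/q}/p)^{1/6}\le\Delta_1$. The conditions in \eqref{conv} say that $\Delta_0\to0$ and $\Delta_2\to0$. They force $p\ge n^{4/(q-2)}$ eventually, and hence $R_1\to0$.

(i) Since $\log n\le\kappa^{-1}\log m$, we have $R_0\to0$ for every $\beta>0$, and $R_0\lesssim m^{-1/3}\le\Delta_0$ for $\beta>1/3$. Put $K=n^{4/q}/p^{1-2/q}\le\Delta_2^3$. We may assume $K\le1$. Since $(q-4)/(q-2)\ge2/3$ and $\kappa>\kappa_q$,
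\[
R_2^2=K^{(q-4)/(q-2)}\,\frac{n^{2\kappa_q}\log^3n}{m^2}\lesssim K^{2/3}\le\Delta_2^2 .
\]

(ii) We may assume $\Delta_0\le1$, so $R_0\lesssim\Delta_0^{3/2}\le\Delta_0$. If $p\ge n^{4/(q-4)}$, then $(np)^{2/q}\le\sqrt p$, and so $R_2\le\Delta_0^3\le\Delta_0$. For general $p$ we have $R_2\le(\Delta_2^*)^{3/2}$, and we may assume $\Delta_2^*\le1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

\begin{proof}
Apply Lemma \ref{lem2} with $N=nS$, with coordinates indexed by $(i,s)$, and with
\[
X_{(i,s),j}=\frac{x_{i,j}\One_{j\in\L_s}}{\sqrt{|\L_s|}},\qquad G_{(i,s)}=\frac1{\sqrt{|\L_s|}}\sum_{j\in\L_s}G_{i,j},\qquad Z_{(i,s)}=\frac1{\sqrt{|\L_s|}}\sum_{j\in\L_s}\Gamma_j(h_i).
\]
Then $\Q_n^\diamond=(2/m)\max_{i,s}\sum_jX_{(i,s),j}$, and $(2/m)Z$ has the law of $\Z^\diamond$. By \eqref{couple} we can take $\rho\lesssim\rho_m$. The set $J=\bigcup_s\L_s$ satisfies $n|J|\le cN\ell$, so Lemma \ref{lem3} gives
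\[
\lambda\lesssim\ell^{-1/6}+\ell^{-1/2}\big\{\log^2(N\ell)+(N\ell)^{2/q}/m\big\}.
\]
These are the estimates of Appendix \ref{B2} with $(N,\ell)$ in place of $(n,p)$, and the first assertion follows in the same way. Under either of the two additional conditions, the calculation in Appendix \ref{B3} gives
\[
D_n^\diamond\lesssim m^{-1/3}\log^{2/3}N+(N^{4/q}/\ell)^{1/6}+(N^{4/q}\ell^{2/q}/\ell)^{1/3}.
\]
Since $\ell\le p$, this implies the second assertion.
\end{proof}

\end{document}
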